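\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Endpoint restriction estimates over the sphere]
{Endpoint estimates for the adjoint restriction operator to curves over the sphere and other submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10, 42B20}
\keywords{Fourier restriction theorem, space curves, endpoint estimates}

\begin{abstract}
We determine the exact set of $p,q$ for which the adjoint restriction operator to a nondegenerate curve in $\R^d$, $d\ge3$, maps $L^p$ to $L^q(\mathbb S^{d-1})$ with the optimal decay. The main point is a strong type estimate at the vertex $p=q=(d^2+d)/2$, which settles the critical cases left open by Ham, Ko, and Lee. The same characterization holds for every closed smooth hypersurface. We also prove the endpoint estimate for submanifolds of dimension $2\le k\le d-1$ and for variable curves, with no curvature assumption on the submanifold.
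\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth curve $\gamma:I=[0,1]\to\R^d$ with
\begin{equation}\label{nonv}
\det(\gamma'(t),\dots,\gamma^{(d)}(t))\neq0,\qquad t\in I,
\end{equation}
and, for $\lambda\ge1$, the operator
\[
T_\lambda^\gamma f(x)=\int_I e^{i\lambda x\cdot\gamma(t)}f(t)\,dt .
\]
Its $L^p(I)$--$L^q(\R^d)$ bounds were found by Zygmund \cite{Z} and Drury \cite{D}, and were extended to variable curves by Bak and Lee \cite{BL}. At the vertex $p=q=(d^2+d+2)/2$ of the admissible region the strong type estimate is false \cite{ACK}, though a weak type estimate holds for $d\ge3$ by Bak, Oberlin, and Seeger \cite{BOS}.

This paper deals with the inequality
\begin{equation}\label{pq}
\|T_\lambda^\gamma f\|_{L^q(S)}\le C\lambda^{-\frac{d-1}q}\|f\|_{L^p(I)},
\end{equation}
where $S$ is a hypersurface. For the circle the answer is complete: Greenleaf and Seeger \cite{GS} obtained \eqref{pq} on the closed range $q\ge3$, $1/p+2/q\le1$ (see also \cite{BCSV}). For $d\ge3$, a theorem of Ham and Lee \cite{HL} on general measures gives \eqref{pq} when $q>(d^2+d)/2$ and $1/p+(d^2+d-2)/(2q)<1$. Ham, Ko, and Lee \cite[Theorem 1.1]{HKL} showed that, for $S=\mathbb S^{d-1}$, the estimate fails outside the closure of this region, and they expected it to hold on the boundary. We know of no later work on the boundary in the literature. Our first result includes all of it.

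\begin{thm}\label{main}
Let $d\ge3$, $1\le p,q\le\infty$, and let $\gamma$ satisfy \eqref{nonv}. Let $S$ be $\mathbb S^{d-1}$, or any compact smooth hypersurface without boundary. Then \eqref{pq} holds if and only if
\begin{equation}\label{range}
q\ge\frac{d^2+d}2,\qquad \frac1p+\frac{d^2+d-2}{2q}\le1 .
\end{equation}
\end{thm}

So, in contrast with the problem on $\R^d$, the strong type estimate is true at the vertex. We deduce this from a theorem on the operators
\[
\mathfrak T_\lambda f(y)=\int e^{i\lambda\Psi(y,t)}a(y,t)f(t)\,dt,\qquad y\in\R^k,
\]
where $a\in C_0^\infty(\R^k\times\R)$ and $\Psi$ is smooth and real valued near the support of $a$. Let
\[
\beta_k=(d-k+1)+\dots+d=k(2d-k+1)/2 .
\]

\begin{thm}\label{variable}
Let $2\le k\le d-1$. Suppose that
\begin{equation}\label{span}
\operatorname{span}\{\partial_t\nabla_y\Psi,\dots,\partial_t^d\nabla_y\Psi\}=\R^k
\end{equation}
at each point of the support of $a$. Then
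\[
\|\mathfrak T_\lambda f\|_{L^q(\R^k)}\le C\lambda^{-k/q}\|f\|_{p}\quad\text{for}\quad q\ge\beta_k+1,\quad \frac1p+\frac{\beta_k}q\le1 .
\]
For these $p,q$ we also have $\|T^\gamma_\lambda f\|_{L^q(S)}\le C\lambda^{-k/q}\|f\|_p$ whenever $\gamma$ satisfies \eqref{nonv} and $S\subset\R^d$ is a compact smooth submanifold of dimension $k$.
\end{thm}

The case $k=d-1$ was considered in \cite[Proposition 1.3]{HKL} for phases with $\partial_t\nabla_y\Psi(0,0)=0$, $\det(\partial_t^2\nabla_y\Psi,\dots,\partial_t^d\nabla_y\Psi)\ne0$, and $\det\nabla_y^2\partial_t\Psi\neq0$. There \eqref{range} was proved to be necessary, and its sufficiency was left as a question. Theorem \ref{variable} gives an affirmative answer for $d\ge3$, using only the second of the three conditions. For general $k$, the bound $q\ge\beta_k+1$ cannot be relaxed, by \cite[Remark 2]{HKL}. The theorem is false for $k=d$, and we do not treat $k=1$.

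\begin{rmk}\label{lip}
The estimates of \cite{HL} use only the dimension of the measure. This information is not enough at $q=(d^2+d)/2$. In Section 4 we exhibit a Lipschitz hypersurface for which \eqref{pq} fails at this exponent, even with $p=\infty$.
\end{rmk}

As in \cite{HL}, we start from a $d$-linear $L^2$ estimate and the decomposition of Bourgain and Guth \cite{BG}. At the vertex all scales may contribute equally, and two further facts are needed. First, for each $y$ a Knapp box through $y$ can have maximal measure only if its interval lies near one parameter $h(y)$. The gain away from $h(y)$ pays for the losses in the decomposition. This plays the role of the dyadic decomposition around the fold in \cite{GS}. Second, the regularity of $h$ makes different scales almost orthogonal (Lemma \ref{carleson}).

When $k=2$ the critical exponent equals the $d$-linear exponent $2d$, and the $d$-linear bound has to be improved. We do so by means of an incidence theorem of Shmerkin and Wang \cite{SW}. Furstenberg type estimates were used earlier by Wu \cite{W} to improve the bilinear bound on one dimensional sets in the plane.

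\begin{rmk}\label{elementary}
For the sphere the incidence theorem is not needed in any dimension. A short substitute for $\mathbb S^2$ is given in Section 4.
\end{rmk}

\emph{Outline of the paper.} In Section 2 we prove both theorems, assuming Proposition \ref{gain} when $k=2$. That proposition is proved in Section 3. Section 4 contains the proofs of the remarks.

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $d,k,\Psi$, and $A\sim B$ if $A\lesssim B\lesssim A$.

\section{Proof of Theorem \ref{main} and Theorem \ref{variable}}

We begin with Theorem \ref{variable}. Set
\[
\beta=\beta_k,\qquad q=\beta+1,\qquad K=(4d)^{2q}.
\]
Note that $q=2d$ if $k=2$, and $q\ge2d+1$ if $k\ge3$. By interpolation with the $L^1$--$L^\infty$ bound and H\"older's inequality, only the $L^q$--$L^q$ estimate has to be shown.

\subsection{Geometry of the phase}
We use a partition of unity and expand the amplitude in a Fourier series in $t$. It is then enough to find, for each $(y_*,t_*)$ in the support of $a$, a ball $Y$ centered at $y_*$ and an interval $U$ centered at $t_*$ such that
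\begin{equation}\label{goal}
\|T_Uf\|_{L^q(\mu)}\lesssim\|f\|_q .
\end{equation}
Here
\[
T_Jf(y)=\int_Je^{i\lambda\Psi(y,t)}f(t)\,dt,\qquad d\mu=\lambda^k\chi_Y\,dy .
\]

Let $v_j=\partial_t^j\nabla_y\Psi$. Choose $1\le j_1<\dots<j_k\le d$ with the least sum such that $v_{j_1},\dots,v_{j_k}$ form a basis at $(y_*,t_*)$. There are two cases.

$(\mathbf A)$ $j_1+\dots+j_k\le\beta-1$. We then set $h(y)\equiv t_*$.

$(\mathbf B)$ $(j_1,\dots,j_k)=(l,\dots,d)$, where $l=d-k+1\ge2$. By minimality $v_{l-1}(y_*,t_*)=0$. Write $v_{l-1}=\sum_{j=l}^d\omega_jv_j$ near $(y_*,t_*)$. All $\omega_j$ vanish at that point, so differentiation in $t$ gives $\partial_t\omega_l(y_*,t_*)=1$. Hence there is a smooth function $h$ with $h(y_*)=t_*$ and
\begin{equation}\label{omega}
|\omega_l(y,t)|\sim|t-h(y)| .
\end{equation}

We take $U$ small, and then $Y$ small, with $h(Y)\subset U$. For each $t\in U$ the functions $u_{j_i}=\partial_t^{j_i}\Psi(y,t)$ are bi-Lipschitz coordinates on $Y$. The inverse map is defined on a cube containing the image of $Y$, with bounds uniform in $t$.

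For $J=[t_J,t_J+\delta)\subset U$ we define
\begin{gather*}
X_J(y)=\big(\lambda\delta^j\partial_t^j\Psi(y,t_J)\big)_{j=1}^d,\qquad |y-y'|_J=|X_J(y)-X_J(y')|,\\
\phi_y(s)=\lambda\big(\Psi(y,t_J+\delta s)-\Psi(y,t_J)\big),\qquad D_J(y)=1+\delta^{-1}\dist(h(y),J).
\end{gather*}
Let $P_z(s)=\sum_{j=1}^dz_js^j/j!$. Since $|y-y'|_J\gtrsim\lambda\delta^d|y-y'|$, Taylor's theorem yields
\begin{equation}\label{taylor}
\|\phi_y-\phi_{y'}-P_z\|_{C^N[-1,2]}\le C_N\delta|z|,\qquad z=X_J(y)-X_J(y').
\end{equation}
As $\delta$ is small, at each point one of the first $d$ derivatives of $\phi_y-\phi_{y'}$ has size $\sim|z|$, and all derivatives are $O(|z|)$. So van der Corput's lemma gives, for every interval $\tau\subset[0,1]$,
\begin{equation}\label{vdc}
\Big|\int_\tau e^{i(\phi_y-\phi_{y'})}ds\Big|\lesssim(1+|y-y'|_J)^{-1/d}.
\end{equation}

\begin{lem}\label{measure}
Let $\rho,D\ge1$, $y_0\in Y$, $|J|=\delta$, and let $Q\subset\R^d$ be a unit cube. Then
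\begin{align}
\mu\{y:|y-y_0|_J\le\rho\}&\lesssim\rho^k\delta^{-\beta},\label{m1}\\
\mu\{y:X_J(y)\in Q,\ D_J(y)\ge D\}&\lesssim D^{-1}\delta^{-\beta}.\label{m2}
\end{align}
If $J$ runs over disjoint intervals of length $\delta$, then
\begin{equation}\label{m3}
\sum_J\mu\{y:|y-y_0|_J\le\rho,\ D_J(y)\le D\}\lesssim D(D^d\rho)^k\delta^{-\beta}.
\end{equation}
\end{lem}

\begin{proof}
We use the coordinates $u$ with $t=t_J$. On the set in \eqref{m1} each $u_{j_i}$ is confined to an interval of length $2\rho\lambda^{-1}\delta^{-j_i}$. Its measure is therefore $O(\rho^k\delta^{-j_1-\dots-j_k})$. This proves \eqref{m1}. It also proves \eqref{m2} for $D\le2$, and in Case $(\mathbf A)$, because $D_J\le2/\delta$.

Consider \eqref{m2} in Case $(\mathbf B)$ with $D\ge2$, and let $C_0$ be a large constant. If $\lambda\delta^{l+1}D\le C_0$, then $\lambda\delta^dD\le C_0$, since $k\ge2$. The whole range of $u_d$ has length $O(1)=O(D^{-1}\lambda^{-1}\delta^{-d})$, and \eqref{m2} follows.

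If $\lambda\delta^{l+1}D>C_0$, write $\partial_t^{l-1}\Psi(y,t_J)=\Phi(u)$, so that $\partial\Phi/\partial u_l=\omega_l$. Fix $u_{l+1},\dots,u_d$ for which the section of our set is nonempty. The section lies in an interval of length $\lambda^{-1}\delta^{-l}<D\delta/C_0$. By \eqref{omega}, $|\omega_l|\gtrsim D\delta$ at a point of this interval, and hence on all of it. On the section $\Phi$ varies by at most $\lambda^{-1}\delta^{1-l}$. So the section has length $O(D^{-1}\lambda^{-1}\delta^{-l})$, which gives \eqref{m2}.

Each $y$ belongs to $O(D)$ of the sets in \eqref{m3}. Suppose that it belongs to one of them, and let $G_y(t)=\Psi(y,t)-\Psi(y_0,t)$. Then $|G_y^{(j)}(t_J)|\le\rho\lambda^{-1}\delta^{-j}$ for $1\le j\le d$, and $|G_y^{(d+1)}|\lesssim|y-y_0|\lesssim\rho\lambda^{-1}\delta^{-d}$. By Taylor's theorem,
\[
|G_y^{(j_i)}(h(y))|\lesssim D^d\rho\,\lambda^{-1}\delta^{-j_i},\qquad1\le i\le k .
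\]
These conditions do not involve $J$. The gradient of $y\mapsto G_y^{(j_i)}(h(y))$ is $v_{j_i}(y,h(y))+O(|y-y_0|)$. Thus these $k$ functions are bi-Lipschitz coordinates on the small ball $Y$, uniformly in $y_0$, and \eqref{m3} follows.
\end{proof}

\subsection{Estimates at a single scale}
Fix $J$. We regard functions on $[-\pi,\pi]$ as periodic and denote by $\Pi_\rho$ the projection onto the frequencies $|n|\le\rho$. Let
\[
Ef(y)=\int e^{i\phi_y}f\,ds,\qquad e(f,y,\rho)=\|\Pi_\rho(e^{i\phi_y}f)\|_2^2 ,
\]
so that $|Ef(y)|^2\le2\pi e(f,y,\rho)$. Separation of points of $Y$ refers to $|\cdot|_J$. The next lemma is a form of the usual $d$-linear $L^2$ estimate (cf.\ \cite{BL,HL}).

\begin{lem}\label{multi}
Let $f_1,\dots,f_d$ be supported in intervals $I_1,\dots,I_d\subset[-\frac12,\frac32]$ with mutual distances at least $1/(2K)$. If $\rho\ge1$ and $Z\subset Y$ is $\rho$-separated, then
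\[
\sum_{y\in Z}\prod_{i=1}^d|Ef_i(y)|^2\lesssim\sum_{y\in Z}\prod_{i=1}^de(f_i,y,\rho)\lesssim\prod_{i=1}^d\|f_i\|_2^2 .
\]
\end{lem}

\begin{proof}
We may assume that $Z$ is $C\rho$-separated with $C$ large. Take smooth $0\le\chi_i\le1$, equal to $1$ on $I_i$, whose supports are $1/(4K)$-separated. Let $A_{y,i}f=\Pi_\rho(\chi_ie^{i\phi_y}f)$ and $A_y=\bigotimes_iA_{y,i}$. These operators have norm at most $1$.

Let $y\neq y'$ and $z=X_J(y)-X_J(y')$. The polynomial $P_z'$ has at most $d-1$ complex zeros, so the support of some $\chi_i$ is at distance at least $1/(8K)$ from all of them. On this support $|P_z'|\gtrsim|z|$. By \eqref{taylor} and integration by parts,
\[
\int\chi_i^2e^{i(\phi_y-\phi_{y'}+ns)}ds=O(|z|^{-d-2}),\qquad|n|\le2\rho .
\]
Up to a constant these are the matrix entries of $A_{y,i}A_{y',i}^*$, and the matrix has $O(\rho)$ rows. Hence $\|A_yA_{y'}^*\|\lesssim|z|^{-d-1}$. Schur's test now gives $\sum_y\|A_yF\|_2^2\lesssim\|F\|_2^2$, and we take $F=\bigotimes_if_i$.
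\end{proof}

Thus a $1$-separated set on which $d$ such functions of norm at most $1$ satisfy $|Ef_i|\ge\alpha$ has $O(\alpha^{-2d})$ points. For two dimensional sets this can be improved.

\begin{prop}\label{gain}
There is $\epsilon>0$, independent of $\lambda$ and $J$, with the following property. Let $f_0,\dots,f_d$ be supported in $1/K$-separated intervals $I_0,\dots,I_d\subset[0,1]$, with $\|f_i\|_2\le1$. Let $0<\alpha\le1\le H$, and let $Z\subset Y$ be a $1$-separated set on which $|Ef_i|\ge\alpha$ for all $i$. If
\[
\#\{y'\in Z:|y-y'|_J\le\rho\}\le H\rho^2\qquad(y\in Z,\ \rho\ge1),
\]
then $\#Z\le\epsilon^{-1}H^{1/2}\alpha^{-2d+\epsilon}$.
\end{prop}

\subsection{Decomposition}
Let $f\neq0$ be bounded and supported in $U$. Let $\mathcal D_n$ be the partition of $U$ into $K^n$ equal intervals, and $\mathcal D=\bigcup_n\mathcal D_n$. For $J\in\mathcal D$ set
\[
B_Jf(y)=\max_{J_0,\dots,J_d}\ \min_{0\le i\le d}|T_{J_i}f(y)|,
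\]
where $J_0,\dots,J_d$ are distinct, pairwise nonadjacent children of $J$. At most $2d$ children $J'$ satisfy $|T_{J'}f(y)|>B_Jf(y)$, so
\[
|T_Jf|\le2d\max_{J'}|T_{J'}f|+KB_Jf .
\]
We iterate this inequality. Since $K>2d$ and $f$ is bounded, we get for $W\in\mathcal D$
\[
|T_Wf|\le K\sum_{m\ge0}(2d)^m\max_{J\subset W,\ |J|=K^{-m}|W|}B_Jf .
\]
Given $y$, we apply this to the maximal intervals $W\in\mathcal D$ with $\dist(h(y),W)\ge|W|$. They partition $U$ up to a null set. They also satisfy $\dist(h(y),W)\le2K|W|$, so there are $O(1)$ of each length. Consequently
\begin{equation}\label{decomp}
|T_Uf|\lesssim\sum_{m\ge0}(2d)^mG_m,\qquad G_m=\sum_{n\ge0}\max_{J\in\mathcal D_n}\chi_{Y_{J,m}}B_Jf,
\end{equation}
where $Y_{J,m}=\{y\in Y:K^m\le D_J(y)\le3K^{m+1}\}$. In what follows $m$ is fixed.

Let $\sigma_J=\sup(|V|^{-1}\int_V|f|^2)^{1/2}$, the supremum being over all intervals $V\supset J$. For $j\in\Z$ let
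\[
\mathcal F_j=\{J\in\mathcal D:2^{j-1}<\sigma_J\le2^j\},\qquad\Omega_j=\bigcup_{J\in\mathcal F_j}J .
\]
Then
\begin{equation}\label{stop}
\int_{\Omega_j}|f|^2\le4^j|\Omega_j|,\qquad\sum_j2^{jq}|\Omega_j|\lesssim\|f\|_q^q .
\end{equation}
The first inequality is seen by summing over the maximal intervals of $\mathcal F_j$. The second is the Hardy--Littlewood maximal theorem for $|f|^2$ in $L^{q/2}$.

Note that $B_Jf\le\sigma_J|J|$. For $J\in\mathcal F_j$ and dyadic $\alpha\le1$ let
\[
Y_J(\alpha)=\{y\in Y_{J,m}:\alpha2^j|J|<B_Jf(y)\le2\alpha2^j|J|\}.
\]
A \emph{tile} of $J$ is a set $Y_{J,m}\cap X_J^{-1}(Q)$, where $Q$ is a half-open lattice unit cube. Its \emph{density} is $|J|^\beta$ times its $\mu$-measure. By \eqref{m2} all densities are $O(K^{-m})$. For dyadic $\theta\lesssim K^{-m}$, let $N_J=N_J(\alpha,\theta)$ be the number of tiles which meet $Y_J(\alpha)$ and have density in $(\theta,2\theta]$.

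Pick a point of $Y_J(\alpha)$ from each of these tiles. Among them there is a $1$-separated set $Z_J$ with $\#Z_J\sim N_J$, on which $B_Jf$ is attained by the same children $J_0,\dots,J_d$. We apply the results above to $f_i(s)=2^{-j}(f\chi_{J_i})(t_J+|J|s)$, and obtain for some $\epsilon>0$
\begin{equation}\label{single}
N_J\lesssim\alpha^{-2d},\qquad N_J\lesssim\theta^{-1/2}\alpha^{-q+\epsilon}.
\end{equation}
The first bound is due to Lemma \ref{multi}, and it implies the second if $k\ge3$. If $k=2$, the second is Proposition \ref{gain}, whose hypothesis holds with $H\sim\theta^{-1}$ by \eqref{m1}.

\subsection{Summation over the scales}
The following lemma is the heart of the proof.

\begin{lem}\label{carleson}
For all $j,\alpha,\theta$ as above,
\[
\sum_{J\in\mathcal F_j}|J|\,N_J^{1/d}\lesssim\alpha^{-2}\log\Big(2+\frac1{\alpha\theta}\Big)|\Omega_j| .
\]
\end{lem}

\begin{proof}
We may assume that $j=0$, and we consider only $J$ with $N_J>0$. For $y\in Z_J$ and $1\le i\le d$, let $\psi_{y,i}$ be the unimodular multiple of $e^{-i\lambda\Psi(y,\cdot)}\chi_{J_i}$ with $\langle f,\psi_{y,i}\rangle=|T_{J_i}f(y)|$. Let $g_i$ be the element of least $L^2$ norm in the convex hull of $\{\psi_{y,i}:y\in Z_J\}$. Then $\langle f,g_i\rangle\ge\alpha|J|$, so $g_i\ne0$. By minimality,
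\[
|T_{J_i}g_i(y)|\ge\operatorname{Re}\langle g_i,\psi_{y,i}\rangle\ge\|g_i\|_2^2,\qquad y\in Z_J .
\]
After rescaling, Lemma \ref{multi} gives $N_J\prod\|g_i\|_2^4\lesssim|J|^d\prod\|g_i\|_2^2$. So one of the $g_i$, which we call $g_J$, satisfies
\begin{equation}\label{test}
\langle f,g_J\rangle\ge\alpha|J|,\qquad\|g_J\|_2^2\lesssim|J|N_J^{-1/d}.
\end{equation}

Now let $J'$ run over the intervals of $\mathcal F_0$ contained in $J$ with $|J'|=K^{-n}|J|$, where $n\ge1$. Fix $y\in Z_J$ and $\rho\ge1$. Suppose that $Z_{J'}$ has a point $y'$ with $|y-y'|_{J'}\le\rho$. The tile of $y'$ then lies within $|\cdot|_{J'}$-distance $\rho+\sqrt d$ of $y$, and its measure exceeds $\theta|J'|^{-\beta}$. Since $K^m\lesssim\theta^{-1}$, \eqref{m3} shows that this happens for only $O((\rho/\theta)^C)$ intervals $J'$. For the other $J'$, \eqref{vdc} gives $|\langle\psi_{y,i},g_{J'}\rangle|\lesssim\rho^{-1/d}|J'|$, because $J'$ is either contained in $J_i$ or disjoint from it. Taking a convex combination in $y$ and $\rho=K^{n/(2C)}$, we find $c>0$ such that
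\begin{equation}\label{cross}
\sum_{J'}|\langle g_J,g_{J'}\rangle|\lesssim|J|\big(\rho^{-1/d}+K^{-n}(\rho/\theta)^C\big)\lesssim\theta^{-C}K^{-cn}|J| .
\end{equation}

Choose an integer $L\sim\log(2+1/(\alpha\theta))$ with $\alpha^{-2}\theta^{-C}K^{-cL}\le1$. Consider a finite subfamily of $\mathcal F_0$ whose generations are congruent modulo $L$. Summing over this subfamily, put
\[
\Sigma=\sum|J|N_J^{1/d},\qquad g=\sum N_J^{1/d}g_J .
\]
By \eqref{test}, \eqref{cross}, and the bound $N_{J'}^{1/d}\lesssim\alpha^{-2}$, we have $\|g\|_2^2\lesssim\Sigma$. Since $g$ is supported in $\Omega_0$, \eqref{stop} gives
\[
\alpha\Sigma\le\langle f,g\rangle\lesssim|\Omega_0|^{1/2}\Sigma^{1/2}.
\]
So $\Sigma\lesssim\alpha^{-2}|\Omega_0|$, and it remains to add up the $L$ residue classes.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
We bound $N_J^{1-1/d}$ by the second estimate in \eqref{single} and use Lemma \ref{carleson}. Since $q\ge2d$ and $d\ge3$, the logarithm can be absorbed, and
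\[
\sum_{J\in\mathcal F_j}|J|N_J\lesssim\theta^{-1/2}\alpha^{-q+\epsilon/2}|\Omega_j| .
\]
As $q=\beta+1$, we have $|J|^q\mu(Y_J(\alpha))\le\sum_\theta2\theta|J|N_J$. Summing over $\theta\lesssim K^{-m}$ and then over $j$, we obtain from \eqref{stop}
\begin{equation}\label{sum}
\sum_{J\in\mathcal D}(\alpha\sigma_J|J|)^q\mu(Y_J(\alpha))\lesssim K^{-m/2}\alpha^{\epsilon/2}\|f\|_q^q .
\end{equation}

Suppose that $y\in Y_{J,m}\cap Y_{J',m}$ and $|J'|\le|J|$. Then $\dist(J,J')\lesssim K^m|J|$. So every interval $V'\supset J'$ lies in an interval $V\supset J$ with $|V|\lesssim K^m|V'||J|/|J'|$, and hence
\[
\sigma_{J'}|J'|\lesssim(K^m|J'|/|J|)^{1/2}\,\sigma_J|J| .
\]
We use this with $J$ a longest interval for which $y\in Y_J(\alpha)$. It follows that
\[
\sum_n\max_{J\in\mathcal D_n}\sigma_J|J|\chi_{Y_J(\alpha)}\lesssim(m+1)\sup_{J\in\mathcal D}\sigma_J|J|\chi_{Y_J(\alpha)} .
\]
On $Y_J(\alpha)$ we have $B_Jf\le4\alpha\sigma_J|J|$. Therefore \eqref{sum} and the triangle inequality in $\alpha$ give
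\[
\|G_m\|_{L^q(\mu)}\lesssim(m+1)K^{-m/(2q)}\|f\|_q=(m+1)(4d)^{-m}\|f\|_q .
\]
By \eqref{decomp} this proves \eqref{goal}.
\end{proof}

If $y\mapsto x(y)$ is a local parametrization of a $k$-dimensional submanifold, the phase $\Psi=x(y)\cdot\gamma(t)$ has $v_j=Dx(y)^T\gamma^{(j)}(t)$. So \eqref{nonv} implies \eqref{span}, and the proof of Theorem \ref{variable} is complete.

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is the case $k=d-1$ of Theorem \ref{variable}. For necessity we follow the argument of \cite{HKL}, observing that it needs no curvature. Assume \eqref{pq} for some $p$ and some $q<\infty$. Let $\beta=\beta_{d-1}$, $\delta^{-1}\in\mathbb N$, and $\lambda=\delta^{-2d}$, and divide $I$ into intervals $J$ of length $\delta$.

Let $x_J\in S$ maximize $x\cdot\gamma'(t_J)$. In the coordinates $\xi_j=(x-x_J)\cdot\gamma^{(j)}(t_J)$, the surface near $x_J$ is a graph with $\xi_1=O(\xi_2^2+\dots+\xi_d^2)$, uniformly in $J$. Its part where $|\xi_j|\le c\lambda^{-1}\delta^{-j}$, $2\le j\le d$, has measure $\sim\lambda^{1-d}\delta^{-\beta}$, and there $|\xi_1|\lesssim c^2/\lambda$. For small $c$, the function $f_J=e^{-i\lambda x_J\cdot\gamma}\chi_J$ satisfies $|T^\gamma_\lambda f_J|\gtrsim\delta$ on this part.

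Testing \eqref{pq} on $f_J$ gives $\delta^{1-\beta/q}\lesssim\delta^{1/p}$. So $1/p+\beta/q\le1$, and in particular $q\ge2$. Testing on $\sum_J\pm f_J$ and using Khintchine's inequality gives $\sum_J\|T_\lambda^\gamma f_J\|_{L^q(S)}^q\lesssim\lambda^{1-d}$. Hence $\delta^{q-\beta-1}\lesssim1$, that is, $q\ge\beta+1$.
\end{proof}

\section{Proof of Proposition \ref{gain}}

We argue by contradiction. All objects in this section depend on an index, along which a parameter $\Lambda$ tends to infinity. We write $A\lessapprox B$ if $A\le\Lambda^{o(1)}B$ uniformly in the remaining variables, and $A\approx B$ if $A\lessapprox B\lessapprox A$. A quantity is \emph{negligible} if it is $O(\Lambda^{-N})$ for every $N$.

\subsection{An incidence lemma}
Let $|P|_\Delta$ denote the $\Delta$-covering number of $P$. A dyadic $\Delta$-tube is the union of the lines $x_2=ax_1+b$ with $(a,b)$ in a dyadic $\Delta$-square of $[-1,1)\times\R$. A family of such tubes is a $(\Delta,s,C)$-set if each dyadic $r$-square, $\Delta\le r\le1$, contains at most the fraction $Cr^s$ of the corresponding $\Delta$-squares.

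\begin{thm}[Theorem 1.5 in \cite{SW}]\label{sw}
For $s,u\in(0,1)$ there are $\varepsilon_1,\varepsilon_2>0$ such that the following holds for all small dyadic $\Delta$. Let $P$ be a subset of the unit disc with
\[
|P\cap B(x,\Delta|P|_\Delta^{1/2})|_\Delta\le\Delta^u|P|_\Delta\quad\text{for all }x .
\]
For each $p\in P$, let $\mathcal T(p)$ be a $(\Delta,s,\Delta^{-\varepsilon_1})$-set of at least $M$ dyadic $\Delta$-tubes through $p$. Then $\#\bigcup_p\mathcal T(p)\ge\Delta^{-\varepsilon_2}M|P|_\Delta^{1/2}$.
\end{thm}

We need a version for hyperplanes.

\begin{lem}\label{incidence}
Fix $m\ge2$, $\eta>0$, and $0\le\zeta'<\zeta<1$, and let $\Delta\sim\Lambda^{-\eta}$ be dyadic. Let $P$ be a $\Delta$-separated subset of the unit ball of $\R^m$. Let $\mathcal T$ be an indexed family of hyperplanes $T$, with unit normals $\mathbf n(T)$ and labels $r(T)\in\Delta\Z\cap[-1,2]$. Then the following cannot all hold.
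\begin{enumerate}
\item[(i)] $\#P\gtrapprox\Delta^{-m\zeta}$, and each ball of radius $\Delta^{1-\zeta}$ contains $\lessapprox\Delta^{-m\zeta'}$ points of $P$.
\item[(ii)] $|\det(\mathbf n(T_1),\dots,\mathbf n(T_m))|\gtrapprox\prod_{i<j}|r(T_i)-r(T_j)|$ for $T_1,\dots,T_m\in\mathcal T$.
\item[(iii)] For each $z\in P$ there is $\mathcal T_z\subset\mathcal T$, with $\#\mathcal T_z\approx M\ge1$, whose members satisfy $\dist(z,T)\lessapprox\Delta$ and have distinct labels. Each interval $\tau$ with $|\tau|\ge\Delta$ contains $\lessapprox|\tau|^{1/6}M$ of these labels.
\item[(iv)] $\#\mathcal T\lessapprox M\Delta^{-\zeta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (i)--(iv), and first let $m=2$. After rotating and passing to subsets, we may suppose that the slopes lie in $(-1,1)$ and that $\#P\approx\Delta^{-2\zeta}$. By (ii) and (iii), an interval of length $r\ge\Delta$ contains $\lessapprox r^{1/6}M$ slopes from $\mathcal T_z$, and $\lessapprox1$ of them if $r=\Delta$. Translate each $T\in\mathcal T_z$ so that it passes through $z$, and take the corresponding dyadic tube. Each $T\in\mathcal T$ gives rise to $\lessapprox1$ tubes. So Theorem \ref{sw}, with $s=1/6$ and $u=\zeta-\zeta'$, contradicts (iv).

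For $m\ge3$ we produce a configuration of the same kind in $\R^{m-1}$. Choose $\kappa\approx1$ so that an interval of length $2\kappa$ contains at most $\#\mathcal T_z/(4m)$ labels from any $\mathcal T_z$. Partition $\R^m$ into cubes $Q$ of side $\Delta^{1-\zeta}$, and let $n_Q=\#(P\cap Q)$. Call $T$ \emph{rich} for $Q$ if $T\in\mathcal T_z$ for more than $An_Q^{1-1/m}$ points $z\in P\cap Q$. There are $\lessapprox Mn_Q^{1/m}/A$ such $T$.

Suppose that $z\in P\cap Q$ and that at least half of $\mathcal T_z$ is rich for $Q$. Then $\mathcal T_z$ contains $\gtrapprox M^m$ $m$-tuples of rich hyperplanes with $\kappa$-separated labels. By (ii), each such tuple arises from $\lessapprox1$ points $z$. So the number of these $z$ is $\lessapprox n_Q/A^m$, and it is at most $n_Q/2$ for a suitable $A\approx1$.

Hence there are $\gtrapprox M\,\#P$ pairs $(z,T)$ such that $T\in\mathcal T_z$ is not rich for the cube of $z$. By (iv), some $T_0$ occurs in $\gtrapprox\Delta^{-(m-1)\zeta}$ of these pairs. The set $P'$ of the corresponding points has $\lessapprox\Delta^{-(m-1)\zeta'}$ points in each cube.

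Project $P'$ orthogonally onto $T_0$ and take a maximal $\Delta$-separated subset. The points move by $\lessapprox\Delta$, so (i) holds in dimension $m-1$. For $z\in P'$, keep only those $T\in\mathcal T_z$ with $|r(T)-r(T_0)|\ge\kappa$, and replace them by $T\cap T_0$. If $\pi$ is the projection along $\mathbf n(T_0)$, then
\[
|\det(\pi\mathbf n(T_1),\dots,\pi\mathbf n(T_{m-1}))|=|\det(\mathbf n(T_0),\dots,\mathbf n(T_{m-1}))| .
\]
This gives (ii). Completing $T_0,T$ to an $m$-tuple with $\kappa$-separated labels, we also get $|\pi\mathbf n(T)|\gtrapprox1$, which gives (iii). Condition (iv) is inherited, so the lemma follows by induction.
\end{proof}

\subsection{Proof of Proposition \ref{gain}}
Suppose that the statement fails with $\epsilon=1/n$ for every $n$, and set $\Lambda=1/\alpha$. Since $\#Z\lesssim\alpha^{-2d}$, we have $nH^{1/2}\alpha^{1/n}\lesssim1$. Therefore $\Lambda\to\infty$, $H\approx1$, and $\#Z\approx\Lambda^{2d}$. We write $Z(y,\rho)=\{y'\in Z:|y-y'|_J\le\rho\}$.

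\smallskip
\noindent\emph{Step 1: Regularization.}
After passing to a subsequence and to a subset of $Z$ of cardinality $\approx\Lambda^{2d}$, we may assume that
\begin{equation}\label{uniform}
\#Z(y,\Lambda^x)\approx\Lambda^{b(x)},\qquad e(f_i,y,\Lambda^x)\approx\Lambda^{b_i(x)-2}\qquad(y\in Z)
\end{equation}
for each rational $x>0$. This is the usual uniformization (cf.\ \cite[Section 2]{SW}). For finitely many $x$, we first pigeonhole the numbers $e(f_i,y,\Lambda^x)\in[\Lambda^{-2}/2\pi,1]$. We then pigeonhole the number of points of $X_J(Z)$ in dyadic cubes of side $\sim\Lambda^x$ and diameter at most $\Lambda^x$, from the smallest scale upward. The cost is a power of $\log\Lambda$, and a diagonal argument gives \eqref{uniform}. We may also assume that $\log(\lambda\delta^d)/\log\Lambda\to\ell\in[-\infty,\infty]$, where $\delta=|J|$.

The function $b$ extends to a nondecreasing $d$-Lipschitz function on $[0,\infty)$, and
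\begin{equation}\label{b}
0\le b(x)\le2x,\qquad b(3d)>0 .
\end{equation}
For the last inequality, let $Z'\subset Z$ be a maximal $\Lambda^{3d}$-separated set. By \eqref{vdc}, with suitable unimodular $c_y$,
\[
(\#Z'/\Lambda)^2\le\Big\|\sum_{y\in Z'}c_ye^{i\phi_y}\Big\|_{L^2[0,1]}^2\le\#Z'+C\Lambda^{-3}(\#Z')^2 .
\]
So $\#Z'\lesssim\Lambda^2$, and $b(3d)\ge2d-2$. By continuity of $b$, the first relation in \eqref{uniform} holds for all real $x>0$, and also when the radius is multiplied by a constant.

\smallskip
\noindent\emph{Step 2: $b_i=b/d$.}
Let $\rho=\Lambda^x$, and let $\mathcal I\subset\{0,\dots,d\}$ have $d$ elements. A maximal $\rho$-separated subset of $Z$ has $\gtrapprox\Lambda^{2d-b(x)}$ points. So Lemma \ref{multi} gives $\sum_{\mathcal I}b_i(x)\le b(x)$.

For the converse, take a smooth $0\le\chi_i\le1$ which equals $1$ on $I_i$ and is supported within $1/(4K)$ of it. For $y\in Z$ let
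\[
f_i^y=\chi_ie^{-i\phi_y}\Pi_\rho(e^{i\phi_y}f_i).
\]
If $y'\in Z(y,c\rho)$ with $c$ small, the Fourier coefficients of $\chi_ie^{i(\phi_{y'}-\phi_y)}$ are $O(|n|^{-N})$ for $|n|>\rho$. Hence $E(f_i-f_i^y)(y')$ is negligible, and
\begin{equation}\label{local}
|Ef_i^y|\ge\tfrac12\Lambda^{-1}\ \text{ on }Z(y,c\rho),\qquad\|f_i^y\|_2^2\lessapprox\Lambda^{b_i(x)-2}.
\end{equation}
Lemma \ref{multi}, applied to these functions on the $1$-separated set $Z(y,c\rho)$, gives $b(x)\le\sum_{\mathcal I}b_i(x)$. Since $\mathcal I$ is arbitrary, $b_i=b/d$ for every $i$.

In particular $e(f_0,y,\rho)\lessapprox\Lambda^{-2}\rho^{2/3}$, by \eqref{b}. This is uniform in $\rho\ge1$, because $e$ is monotone in $\rho$ and the bound is trivial for $\rho\ge\Lambda^3$. The Fourier coefficients of $\chi_\tau$ are $O(\min(|\tau|,1/|n|))$. So, by Parseval's identity and the Cauchy--Schwarz inequality on dyadic blocks,
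\begin{equation}\label{holder}
|E(f_0\chi_\tau)(y)|\lessapprox\Lambda^{-1}\sum_{j\ge0}\min(|\tau|,2^{-j})2^{5j/6}\lesssim\Lambda^{-1}|\tau|^{1/6}
\end{equation}
for all intervals $\tau$ and all $y\in Z$.

\smallskip
\noindent\emph{Step 3: Wave packets.}
Fix rationals $0<\eta\le x/2$ with $\ell\notin[x,x+2\eta]$. Define $0\le\zeta'\le\zeta\le1$ by
\[
b(x+\eta)-b(x)=d\zeta\eta,\qquad b(x+\zeta\eta)-b(x)=d\zeta'\eta .
\]
In this step and the next we show that $\zeta'=\zeta$. Suppose that $\zeta'<\zeta$, which forces $\zeta<1$.

Let $\rho=\Lambda^x$, let $\Delta\sim\Lambda^{-\eta}$ be dyadic, and put $R=\rho/\Delta$. Fix $y_0\in Z$ and a maximal $\rho$-separated set $Z_0\subset Z(y_0,R)$. By \eqref{uniform}, the points
\[
z_y=R^{-1}(X_J(y)-X_J(y_0)),\qquad y\in Z_0,
\]
satisfy (i) of Lemma \ref{incidence} with $m=d$.

We have $\phi_y-P_{X_J(y)}=\lambda\delta^{d+1}F(u(y),s)$, where $F$ has uniformly bounded derivatives, and $\lambda\delta^{j_i}u_{j_i}$ is a component of $X_J$. Expanding $F$ to first order at $u(y_0)$, we get for $y\in Z(y_0,2R)$
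\begin{equation}\label{linear}
(\phi_y-\phi_{y_0})'(s)=(X_J(y)-X_J(y_0))\cdot\Gamma(s)+O(\rho),
\end{equation}
where $\Gamma(s)=(1,s,\dots,s^{d-1}/(d-1)!)+O(\delta)$ in $C^d$. Indeed, the error is at most a constant times
\[
\lambda\delta^d|y-y_0|^2\lesssim\min\big(\lambda\delta^d,\ R^2/(\lambda\delta^d)\big),
\]
which is $O(\rho)$ by the condition on $\ell$. Taking divided differences, we see that $|\det(\Gamma(r_1),\dots,\Gamma(r_d))|\sim\prod_{i<j}|r_i-r_j|$. Let $r\in\Delta\Z$ be within $\Delta$ of $I_0$, and let $\nu\in\Z$. We identify $T=(r,\nu)$ with the hyperplane $\{z:z\cdot\Gamma(r)=\nu\Delta\}$, labelled by $r$. These hyperplanes satisfy (ii). We call $T$ \emph{incident} to $y\in Z_0$ if $|z_y\cdot\Gamma(r)-\nu\Delta|\le C_1\Delta$, where $C_1$ is a large constant.

Take a real $\psi\in C_0^\infty(-1,1)$ with $\sum_{n\in\Z}\psi(s-n)^2=1$, and let $\psi_r(s)=\psi((s-r)/\Delta)$. Let $\Pi^\nu$ be the projection onto the frequencies $n$ with $\nu\rho\le-n<(\nu+1)\rho$. With $g=e^{i\phi_{y_0}}f_0$, set
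\[
f_T=e^{-i\phi_{y_0}}\psi_r\Pi^\nu(\psi_rg),\qquad w(T)=\|\Pi^\nu(\psi_rg)\|_2^2 .
\]
Then $f_0=\sum_Tf_T$.

Let $y\in Z_0$ and $y'\in Z(y,\rho)$. On the support of $\psi_r$, \eqref{linear} gives $(\phi_{y'}-\phi_{y_0})'=Rz_y\cdot\Gamma(r)+O(\rho)$, and the higher derivatives are $O(R)$. So, if $n$ is a frequency of some $T=(r,\nu)$ not incident to $y$,
\[
\Big|\int\psi_re^{i(\phi_{y'}-\phi_{y_0}+ns)}ds\Big|\le C_N\big(\Delta|n+Rz_y\cdot\Gamma(r)|\big)^{-N}.
\]
Since $\Delta\rho\gtrsim\Lambda^{x/2}$, the $T$ not incident to $y$ make a negligible total contribution to $Ef_0(y')$.

Every $T$ incident to a point of $Z_0$ has frequencies $|n|\le CR$. Up to a negligible error, $\Pi_{CR}(\psi_rg)=\Pi_{CR}(\psi_r\Pi_{2CR}g)$. So by Step 2 the sum over all these $T$ satisfies
\begin{equation}\label{upper}
\sum w(T)\lessapprox\Lambda^{b(x+\eta)/d-2}\approx\Delta^{-\zeta}\Lambda^{b(x)/d-2}.
\end{equation}

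\smallskip
\noindent\emph{Step 4: Non-concentration of the labels.}
Fix $y\in Z_0$. Let $w_y(r)$ be the largest $w(T)$ among the $O(1)$ hyperplanes with label $r$ incident to $y$. Sort the labels with $w_y(r)>\Delta\Lambda^{-4}$ into $O(\log\Lambda)$ classes according to the dyadic size of $w_y(r)$.

We prune each class $\mathcal S$ as follows, with $A\approx1$ to be chosen. Delete the maximal dyadic intervals $\tau$, $\Delta\le|\tau|\le1$, for which $\#(\mathcal S\cap\tau)>A|\tau|^{1/6}\#\mathcal S$. They satisfy $\sum|\tau|^{1/6}\le1/A$. If fewer than half of the labels survive, repeat this with the surviving set. After $O(\log\Lambda)$ rounds we reach a set $\mathcal S'$, possibly empty, with
\begin{equation}\label{frostman}
\#(\mathcal S'\cap\tau)\le2A|\tau|^{1/6}\#\mathcal S'
\end{equation}
for all dyadic $\tau$ with $\Delta\le|\tau|\le1$. Let $\mathcal R$ be the union of the intervals deleted from all the classes. It is a disjoint union of dyadic intervals with $\sum|\tau|^{1/6}\lesssim A^{-1}\log^2\Lambda$.

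The function $\sum_{r\in\tau}\psi_r^2$ has total variation $O(1)$ and is supported in an interval of length $3|\tau|$. By \eqref{holder} we can therefore choose $A\approx1$ so that $|E(f_0\sum_{r\in\mathcal R}\psi_r^2)|\le\Lambda^{-1}/4$ on $Z$. Let $\tilde f$ be the sum of the $f_T$ with $T$ incident to $y$ and $r(T)\notin\mathcal R$. By Step 3, $|E\tilde f|\ge\Lambda^{-1}/2$ on $Z(y,c\rho)$. We apply Lemma \ref{multi} on this set to $\tilde f,f_1^y,\dots,f_{d-1}^y$. By \eqref{local} we obtain
\[
\Lambda^{b(x)/d-2}\lessapprox\|\tilde f\|_2^2\lesssim\sum_{r\notin\mathcal R}w_y(r).
\]
The labels outside the classes contribute only $O(\Lambda^{-4})$. So there is a pruned class $\mathcal S'$, on which $w_y(r)\sim w$ and for which $\#\mathcal S'\sim M$, such that
\begin{equation}\label{lower}
wM\gtrapprox\Lambda^{b(x)/d-2}.
\end{equation}
For each $r\in\mathcal S'$ choose a hyperplane attaining $w_y(r)$. These form $\mathcal T_{z_y}$.

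Keeping a fraction $\gtrsim(\log\Lambda)^{-2}$ of $Z_0$, we make $w$ and $M$ independent of $y$. Then (i) still holds, and (iii) follows from \eqref{frostman}. By \eqref{upper} and \eqref{lower}, the family $\mathcal T=\bigcup_y\mathcal T_{z_y}$ satisfies $w\,\#\mathcal T\lessapprox\Delta^{-\zeta}wM$, which is (iv). This contradicts Lemma \ref{incidence}. Hence $\zeta'=\zeta$.

\smallskip
\noindent\emph{Step 5: Conclusion.}
The equality $\zeta'=\zeta$ means that $b$ has slope $d$ on $[x,x+\zeta\eta]$ and is constant on $[x+\zeta\eta,x+\eta]$. Every point of $(0,\infty)\setminus\{\ell\}$ is interior to an interval $[x,x+\eta]$ as in Step 3. So on each component of this set $b$ is concave, with slopes in $\{0,d\}$.

On $(0,\ell)$, concavity and \eqref{b} bound the slope by $2<d$. For $x>\ell$ the slope is at most $d-1$, since the last component of $X_J$ is $O(\lambda\delta^d)$. Thus $b\equiv0$, contrary to \eqref{b}. \qed

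\section{Details on Remarks}

\subsection{Proof of Remark \ref{lip}}
Let $d\ge3$, $q=(d^2+d)/2$, and $\gamma(t)=(t,t^2/2!,\dots,t^d/d!)$, so that $x\cdot\gamma=P_x$. Let $S$ be the set of those $x$ for which
\[
P_x(t)-P_x(h)=x_d\Big(\frac{(t-h)^d}{d!}+\sum_{j=2}^{d-2}c_j\frac{(t-h)^j}{j!}\Big)
\]
with $0\le x_d\le1$, $h\in[\frac13,\frac23]$, and $|c_j|\le1$. On $S$ we have $x_{d-1}=-x_dh$, and for $2\le j\le d-2$ the difference $x_j/x_d-c_j$ is a polynomial in $h,c_{j+1},\dots,c_{d-2}$. So $x_1$ is a smooth function of $(x_2,\dots,x_d)$, homogeneous of degree one, and $|x|\lesssim x_d$. Thus $S$ is a Lipschitz graph, and its surface measure is at least $x_d^{d-2}\,dx_d\,dh\,dc$.

Put $r=\lambda x_d$ and substitute $t=h+r^{-1/d}s$. If $r$ is large and $|c_j|\le\varepsilon r^{j/d-1}$ with $\varepsilon$ small, then $r^{1/d}|T_\lambda^\gamma\chi_I(x)|$ is close to $|\int_\R e^{is^d/d!}ds|>0$. Here the tails are uniformly small by integration by parts. Since $\sum_{j=2}^{d-2}j=q-2d$, we conclude that
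\[
\lambda^{d-1}\|T_\lambda^\gamma\chi_I\|_{L^q(S)}^q\gtrsim\int_C^\lambda r^{d-2}\,r^{-\frac qd}\,r^{\frac{q-2d}d-(d-3)}\,dr=\int_C^\lambda\frac{dr}r ,
\]
which is unbounded. This is a variant of the example in \cite{ACK} for $\R^d$. \qed

\subsection{Proof of Remark \ref{elementary}}
For the sphere, Proposition \ref{gain} is used only when $d=3$. We show directly that in this case $\#Z\lesssim\alpha^{-4}$.

The set $X_J(Z)$ lies on an ellipsoid. Let $c>0$ be a small constant. Splitting $Z$ into $O(c^{-2})$ parts, we may assume that the outer unit normals at its points are within $c$ of a unit vector $\mathbf n$. By convexity, $|\mathbf n\cdot z|\le c|z|$ for all $z=X_J(y)-X_J(y')$ with $y,y'\in Z$. Splitting $Z$ again and replacing $\alpha$ by $c\alpha/2$, we may also assume that $f_i$ is supported within $c$ of a point $s_i\in I_i$.

The functionals $z\mapsto P_z'(s_i)$, $i=1,2,3$, are coordinates on $\R^3$ with uniform bounds. So $\mathbf n\cdot z=\sum_ic_iP_z'(s_i)$ with $\max|c_i|\sim1$, say $|c_3|\sim1$. For small $c$ it follows that $|P_z'(s_1)|+|P_z'(s_2)|\gtrsim|z|$. Hence $|P_z'|\gtrsim|z|$ on the $2c$-neighborhood of $s_1$ or on that of $s_2$. The proof of Lemma \ref{multi} now applies to the two functions $f_1,f_2$ alone. It gives $\sum_{y\in Z}|Ef_1(y)Ef_2(y)|^2\lesssim1$, as required. \qed

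\end{document}
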